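# Lifetime of excitation pulses in a chain of trapped ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of laser-driven ions with reactive coupling is both oscillatory and excitable: in simulations, a strong perturbation launches a pulse of anti-phase motion that travels and later dies. We give a mathematical description of this effect for weak coupling $b$. The full amplitude equation has exact fronts between in-phase and anti-phase motion, and we prove that a pair of them forms a robust pulse with speed close to $4b/\pi$. The pulse leaves behind a plane wave of wave number $2\kappa b$, where $\kappa$ is an explicit positive constant, and narrows at a steady rate. A wide pulse of $W$ ions travels about $\pi W/(2\kappa b)$ sites. Weak perturbations decay without producing a pulse.

---

An excitable medium ignores weak disturbances and answers strong ones with a traveling pulse [1]. In nerve and heart tissue, the resting state is stationary and the pulse spreads by diffusion. Lee and Cross [2] found another kind of excitability in a model of trapped ions. There the resting state is a synchronized oscillation, the coupling is purely reactive, and the pulse is a group of ions moving in anti-phase. They observed the pulse numerically and left its mathematical description open. Later simulations linked the same effect to an unusual spiral wave in two dimensions [3].

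The closest theory concerns the limit in which all amplitudes are frozen. Rosenau and Pikovsky [4,5] showed that the resulting phase lattice carries kinks of speed $4/\pi$ and flat-topped kink pairs, which they called kovatons. They also treated weak dissipation perturbatively. These waves were studied further by quasicontinuum approximations and simulations [6,7], and Ref. [7] derives the phase lattice from the model of Ref. [2] without its frequency pulling. However, the phase lattice is conservative. Its kovatons keep their width, so it cannot say how long an excitation lasts.

In this paper, we keep the amplitudes and prove that the ion chain is excitable at weak coupling. We find the speed of the pulse, its wake, and the law by which it shrinks. The results hold for the full amplitude equation, with controlled errors, until the pulse has narrowed to $\ln(1/b)$ ions. The proofs are in the Supplemental Material.

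First we describe the model. Without noise, the complex amplitudes of an infinite chain obey [2]

$$
\frac{dA_n}{d\bar t}=A_n+ib(A_{n-1}-2A_n+A_{n+1})-(1+ic)|A_n|^2A_n ,\tag{1}
$$

where $b$ is the Coulomb coupling and $c$ comes from the trap anharmonicity. Excitability was reported for $bc>0$ and $|c|\lesssim|b|$. We therefore fix $\gamma=c/b$ and take $b>0$ small; negative $b$ follows by complex conjugation. Throughout, "small" and the constants $C$ and $O(\cdot)$ may depend on $\gamma$, but not on position, time, or pulse width. The constants are also independent of $b$.

Let $A_n=(1+b\rho_n)e^{-i\theta_n}$ and $v_n=\theta_n-\theta_{n+1}$, and let dots denote derivatives with respect to $\tau=b\bar t$. Then Eq. (1) is exactly

$$
\dot v_n=\cos v_{n+1}-\cos v_{n-1}+b(G_n-G_{n+1}),\tag{2}
$$

$$
b\dot\rho_n=-2\rho_n+\sin v_{n-1}-\sin v_n+bH_n,\tag{3}
$$

where

$$
\begin{aligned}
G_n&=\gamma\rho_n(2+b\rho_n)+\frac{(\rho_n-\rho_{n-1})\cos v_{n-1}+(\rho_n-\rho_{n+1})\cos v_n}{1+b\rho_n},\\
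H_n&=-3\rho_n^2-b\rho_n^3+\rho_{n-1}\sin v_{n-1}-\rho_{n+1}\sin v_n .
\end{aligned}
$$

For small $b$, the region $|\rho_n|\le2$ is invariant, and we work inside it. A plane wave has constant $v_n$ and $\rho_n=0$. In-phase motion is $v_n=0$, and anti-phase motion is $v_n=\pi$.

At $b=0$, Eq. (2) is the phase lattice of Ref. [4]. Its kinks are $v_n=\pi/2\mp U(n-s\tau)$, where $U$ is odd, increases from $-\pi/2$ to $\pi/2$, and satisfies

$$
sU(x)=\int_{x-1}^{x+1}\sin U(y)\,dy,\qquad s=\frac4\pi .\tag{4}
$$

An anti-phase block with trailing edge $q$ and leading edge $p$ has the shape

$$
\Pi_n(p,q)=U(n-q)-U(n-p).
$$

We now examine the edges for $b>0$. Let $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$, and define

$$
\kappa=-\frac\pi8\int_{-\infty}^{\infty}(\sin U)\,(\Delta\sin U)\,(\Delta\cos U)\,dx .\tag{5}
$$

**Theorem 1 (fronts).** *Fix any real $\gamma$. For small $b$ and $|k|\le b$, Eqs. (2) and (3) have an exact solution $v_n=V(n-\sigma\tau)$, $\rho_n=R(n-\sigma\tau)$ with $V=\pi/2-U+O(b)$, $R(\pm\infty)=0$, $V(+\infty)=k$, and*

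$$
V(-\infty)=\pi-k-\kappa b+O(b^2),\qquad
\sigma=s\Big(1+\frac{2k+\kappa b}{\pi}\Big)+O(b^2).\tag{6}
$$

*Furthermore, $0.01<\kappa<0.07$.*

The leading edge of a pulse is the front with $k=0$. It leaves the wave number $v_*=\pi-\kappa b+O(b^2)$ behind it. Equations (2) and (3) are symmetric under $v_n,\gamma\to\pi-v_n,-\gamma$, so the trailing edge is the image of the front with $k=\pi-v_*$. It leaves the wave number $k_w=2\kappa b+O(b^2)$. The speeds of the two edges are

$$
s_1=s\Big(1+\frac{\kappa b}{\pi}\Big)+O(b^2),\qquad
s_2=s\Big(1+\frac{3\kappa b}{\pi}\Big)+O(b^2).\tag{7}
$$

Thus the trailing edge is the faster one. The next theorem shows that the chain actually follows these fronts.

**Theorem 2 (excitability).** *Fix $\gamma>0$. There are constants $\eta,C>0$ such that the following hold for small $b$.*

*(i) Weak perturbations decay. If $\sum_n(v_n^2+b^2\rho_n^2)\le\eta^2b^2$ initially, then $|v_n|\le b$ at all times, and $v_n,\rho_n\to0$ uniformly in $n$.*

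*(ii) Anti-phase blocks propagate. Let $0\le\delta\le\eta$ and $W\ge\ln[1/(\delta+b)]$. Suppose that $|v_n-\Pi_n(W,0)|\le\delta$ and $|\rho_n|\le1$ initially, for all $n$. Then there are positions $p(\tau),q(\tau)$, starting at $W$ and $0$, such that*

$$
\sup_n|v_n-\Pi_n(p,q)|+|\dot p-s|+|\dot q-s|\le C(\delta+b)
\quad\text{for }0\le\tau\le\frac{\eta}{\delta+b}.
$$

*(iii) Pulses shrink linearly. Let $\ell=\ln(1/b)$ and $W\ge\ell$. There is a set of initial states, open in the supremum norm, for which*

$$
\sup_n|v_n-\Pi_n(W+s_1\tau,\;s_2\tau)|\le Cb
\quad\text{for }0\le\tau\le T=\frac{W-\ell}{s_2-s_1}.
$$

*The set includes states with $v_n=\rho_n=0$ outside a block of $CW^2$ ions. Behind the pulse, $v_n=2\kappa b+O(b^2)$ for $CW\le n\le s_2\tau-\ell$.*

In the time units of Eq. (1), the pulse in (iii) has speed $4b/\pi+O(b^2)$, and its width decreases at the rate $8\kappa b^2/\pi^2+O(b^3)$. Before it narrows to $\ell$ ions, it covers the distance

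$$
s_1T=\frac{\pi\,(W-\ell)}{2\kappa b}\,[1+O(b)].\tag{8}
$$

Note that $c$ drops out at leading order.

These laws have a simple interpretation. Anti-phase ions oscillate faster than in-phase ions by $4b$, and an edge advances one site for each $\pi$ of accumulated phase. At each edge, the amplitudes are briefly pushed off the limit cycle, and the resulting dissipation shifts the wave number by $\kappa b$. The sum of the $v_n$ is conserved. The pulse stores $\pi$ per ion of width and deposits $2\kappa b$ at every site it passes, which gives Eq. (8).

A quadrature in the Supplemental Material gives $\kappa\approx0.04$, although only the bounds in Theorem 1 are proved. The pulse then travels about $40/b$ sites for each ion of width that it loses. In an experiment, $b$ falls as the cube of the trap spacing, so the weak-coupling regime is reached by separating the traps. The wake and the rate of narrowing give two independent measurements of $\kappa$.

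Several questions remain. We have not estimated how small $b$ must be, so the simulation of Ref. [2], with $b=1$ and one displaced ion, is not covered. Parts (i) and (ii) lie on opposite sides of the excitation threshold but do not locate it. The open set in (iii) is thin, with radius $e^{-CW}$, whereas (ii) tolerates much larger errors for a shorter time. It would be interesting to treat the final collapse of a narrow pulse, reflection from a boundary, and noise from spontaneous emission.

---

## Supplemental Material

The first two sections collect the properties of the $b=0$ kink that we need. The next two prove Theorem 1, and the last two prove Theorem 2. We write $Kf(x)=\int_{x-1}^{x+1}f$ and $\mu(x)=\min(x,1)$.

### A. Shape of the kink

Here we construct $U$ by the iteration used numerically in Refs. [6,7]. The speed and the doubly exponential tails are known from Refs. [4,5].

Let $U_0=(\pi/2)\,\mathrm{sgn}\,x$ and $U_{j+1}=s^{-1}K\sin U_j$. For odd $f$ and $x\ge0$, we have $Kf(x)=\int_{|1-x|}^{1+x}f$. The iteration therefore preserves odd nondecreasing functions bounded by $\pi/2$, and it preserves their order on $x\ge0$. Since $U_1\le U_0$ there, the iterates decrease.

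They stay above $0.9\mu$, because $K\mu\ge\frac32\mu$ for the odd extension of $\mu$, and $\frac32\sin0.9>0.9s$. The limit $U$ is a smooth solution of Eq. (4) with $U\ge0.9\mu$ on $x\ge0$. Its value at infinity is the positive root of $su=2\sin u$, namely $\pi/2$.

Define

$$
g=\sin U,\quad a=\cos U,\quad w=U',\quad S=1+g,\quad P=S'=aw .
$$

Differentiating Eq. (4) gives

$$
sw(x)=S(x+1)-S(x-1)=KP(x).\tag{S1}
$$

Let $E=e^{iU}$. Equation (S1) bounds $U^{(m+1)}$ by $(\pi/2)E^{(m)}$ in both the supremum and $L^1$ norms. Leibniz's rule for $E'=iU'E$ and induction then give

$$
|E^{(m)}|\le m!\,(\pi/2)^m,\qquad
\int|E^{(m)}|\le2\,m!\,(\pi/2)^m\quad(m\ge1).\tag{S2}
$$

Thus $U$ is analytic and strictly increasing, so the even functions $a$ and $w$ are positive.

For the tails, let $t=\pi/2-U$. Then $st=K(1-\cos t)$, so $t(x)\le t(x-1)^2/s$. Also, $sw(x)\sim t(x-1)^2/2$ and $a\sim t$ as $x\to\infty$. Hence $a$ and $w$ decay faster than any exponential, and

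$$
a\le Cw,\qquad a(x-1)^2\le Cw(x)\ \ (x\ge0),\qquad S\le Cw^2\ \ (x\le0).\tag{S3}
$$

Finally, $S$ is log-concave. The function $1+\sin U_0$ is log-concave. If $1+\sin U_j$ is, then so is $U_{j+1}+\pi/2=s^{-1}K(1+\sin U_j)$, because convolution preserves log-concavity [8]. So is

$$
1+\sin U_{j+1}=2\sin^2[(U_{j+1}+\pi/2)/2],
$$

because $\ln\sin(e^y/2)$ is concave and nondecreasing for $e^y\le\pi$. The property passes to the limit. Since $P/S$ is analytic and not constant, it is strictly decreasing.

### B. Perturbations of the kink

Here we show that a kink leaves perturbations behind. The weighted norm and the Floquet formulation follow Refs. [9,10]. The Lyapunov function is a lattice analog of the virial identities used for Korteweg–de Vries solitons [11].

Write $f^{[p]}$ for the sequence $f(n-p)$, and let $\langle\cdot,\cdot\rangle$ be the sum of products over sites. At $b=0$, the linearization of Eq. (2) about either kink is

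$$
\dot z=\mathcal A_pz,\qquad
(\mathcal A_pz)_n=a(n-1-p)z_{n-1}-a(n+1-p)z_{n+1},\qquad p=s\tau .\tag{S4}
$$

We use the norm $\|z\|_{[p]}=\sup_ne^{n-p}|z_n|$. By Eq. (S1), $w^{[p]}$ is a solution and $\langle S^{[p]},z\rangle$ is conserved. In particular, $\langle S^{[p]},w^{[p]}\rangle$ is independent of $p$, so it equals its average, $\int Sw=\pi$.

**Lemma 1.** *There are $C,\beta>0$ such that every solution of Eq. (S4) with $\langle S^{[p]},z\rangle=0$ satisfies*

$$
\|z(\tau)\|_{[s\tau]}\le Ce^{-\beta(\tau-\tau')}\|z(\tau')\|_{[s\tau']},\qquad\tau\ge\tau'.
$$

*Proof.* Consider the map $z_n(0)\mapsto z_{n+1}(1/s)$. Since $\mathcal A_p$ is compact, this map is a shift of norm $1/e$ plus a compact operator. Its spectrum in $|\lambda|>1/e$ therefore consists of isolated eigenvalues. It is enough to show that every eigenvector with $|\lambda|\ge1$ is a multiple of $w^{[0]}$, because that vector lies outside the invariant subspace $\langle S^{[0]},z\rangle=0$.

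Such an eigenvector gives a solution with $z_{n+1}(\tau+1/s)=\lambda z_n(\tau)$. With $x=n-p$, it obeys $|z_n|\le Ce^{-x}$ for all $\tau\le1/s$. Integrating Eq. (S4) from $\tau=-\infty$ improves this to $|z_n|\le Ca(x-1)e^{-x}$ for $x\ge1$.

Let subscripts on $a,w,S,P$ denote evaluation at $n-p$, and write $z_n=w_n\xi_n$. By Eq. (S3),

$$
\mathcal L=\sum_nS_nw_n|\xi_n|^2
$$

converges. Put $X_n=S_{n+1}P_n$ and $Y_n=S_nP_{n+1}$. Since $P/S$ is strictly decreasing, $X_n>Y_n$. Equations (S1) and (S4) give

$$
\begin{aligned}
w_n\dot\xi_n&=P_{n-1}(\xi_{n-1}-\xi_n)-P_{n+1}(\xi_{n+1}-\xi_n),\\
\frac{d}{d\tau}(S_nw_n)&=X_{n-1}+Y_{n-1}-X_n-Y_n .
\end{aligned}
$$

For real $\xi$, the terms of $\dot{\mathcal L}$ that belong to the bond $(n,n+1)$ are

$$
(X_n+Y_n)(\xi_{n+1}^2-\xi_n^2)-2(X_n\xi_{n+1}+Y_n\xi_n)(\xi_{n+1}-\xi_n).
$$

This equals $-(X_n-Y_n)(\xi_{n+1}-\xi_n)^2$. Treating the real and imaginary parts separately, we find

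$$
\dot{\mathcal L}=-\sum_n(X_n-Y_n)\,|\xi_{n+1}-\xi_n|^2 .\tag{S5}
$$

To justify the summation, first truncate it. By Eq. (S3), the leftover terms are $O(|z_n|^2+|z_{n+1}|^2)$ at the right end and $O[a_n(|z_n|^2+|z_{n+1}|^2)]$ at the left end. Both vanish in the limit.

On the other hand, $\mathcal L(1/s)=|\lambda|^2\mathcal L(0)\ge\mathcal L(0)$. So the sum in Eq. (S5) vanishes, and $\xi_n$ is constant. ∎

### C. Derivation of the fronts

Here we prove Theorem 1, apart from the bounds on $\kappa$. Let $G(x)$ and $H(x)$ be $G_n$ and $H_n$ evaluated on the profiles $V,R$. A traveling wave is a solution of

$$
\sigma(V-k)=2\cos k-K\cos V+b\int_x^{x+1}G,\tag{S6}
$$

$$
R=(2-\sigma b\,\partial_x)^{-1}\big[\sin V(x-1)-\sin V(x)+bH\big],\tag{S7}
$$

where $(2-\sigma b\,\partial_x)^{-1}f=\int_0^\infty e^{-2y}f(x+\sigma by)\,dy$.

We work with bounded continuous functions. The inverse operator has norm $1/2$, and its derivative with respect to $\sigma$ has norm at most $1/\sigma$. By contraction, Eq. (S7) determines $|R|\le2$ as a Lipschitz function of $(V,\sigma)$, uniformly in $b$.

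Put $V=V_0+u$ with $V_0=\pi/2-U$. Equation (S6) becomes

$$
Lu+(\sigma-s)V_0=\mathcal N,\qquad Lu=su-K(au).
$$

On a ball $\sup|u|+|\sigma-s|\le r$, the remainder $\mathcal N$ is $O(b+r^2)$ and has Lipschitz constant $O(b+r)$.

The operator $L$ is $s$ minus a compact operator. By Eq. (S1),

$$
\int au\,Lu=\frac12\iint_{|x-y|<1}P(x)P(y)\Big[\frac{u(x)}{w(x)}-\frac{u(y)}{w(y)}\Big]^2dx\,dy ,
$$

so its kernel is spanned by $w$. Its range has codimension one, and since $\int P\,Lu=0$, the range is $\{f:\int Pf=0\}$. But $\int PV_0=\pi\ne0$. The map $(u,\sigma-s)\mapsto Lu+(\sigma-s)V_0$ is therefore invertible once we impose $u(0)=0$. The contraction principle gives a solution with $u,\sigma-s=O(b)$.

Next we show that for each $\alpha>0$, and $b$ small depending on $\alpha$,

$$
|V'+w|\le C_\alpha b\,e^{-\alpha|x|},\qquad |R'|\le C_\alpha e^{-\alpha|x|}.\tag{S8}
$$

Let $u_1=V'+w$. Differentiating Eq. (S6) shows that $u_1=O(b)$ and

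$$
\sigma u_1=K(u_1\sin V)+K[(a-\sin V)w]+(\sigma-s)w+b\int_x^{x+1}G' .
$$

Use the supremum norm with weight $\min(e^{\alpha|x|},M)$. Differentiating Eq. (S7) gives $\|R'\|\le C_\alpha\|V'\|$, so the last three terms have norm at most $C_\alpha b(1+\|u_1\|)$. In the first term, use $u_1=O(b)$ for $|x|\le x_0$, and $|\sin V|\le a(x_0)+Cb$ elsewhere. For large $x_0$, this gives $\|u_1\|\le\frac12\|u_1\|+C_\alpha b$, uniformly in $M$. Letting $M\to\infty$ proves Eq. (S8).

The profiles thus have limits at $\pm\infty$. Equation (S7) forces $R(\pm\infty)=0$. Equation (S6) gives $V(+\infty)=k$ and, for $k_-=V(-\infty)$,

$$
\sigma(k_--k)=2(\cos k-\cos k_-)=4+O(b^2).\tag{S9}
$$

To find $k_-$, differentiate Eq. (S6), multiply by $\cos V$, and integrate over the line:

$$
\sigma(\sin k_--\sin k)=\cos^2k-\cos^2k_-+b\int G(x)\,[\cos V(x)-\cos V(x-1)]\,dx .
$$

Since $k$ and $\pi-k_-$ are $O(b)$, the squared cosines cancel to $O(b^2)$. By Eqs. (S7) and (S8), we may replace $\cos V$ by $g$ and $R$ by $R_0=[a(x-1)-a(x)]/2$ in the integral, with a further error $O(b^2)$. Then $G$ becomes

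$$
2\gamma R_0(x)+\Gamma(x-1)-\Gamma(x),\qquad\Gamma=-\tfrac12\,g\,\Delta a .
$$

The term with $\gamma$ integrates to zero, because $R_0$ is odd and $g(x)-g(x-1)$ is even about $x=1/2$. The other terms give $\int\Gamma\,\Delta g=s\kappa$. Hence $\pi-k_--k=\kappa b+O(b^2)$. Together with Eq. (S9), this is Eq. (6).

### D. Sign of the drift

The integrand $f=g\,\Delta g\,\Delta a$ in Eq. (5) changes sign, so we bound the integral directly. The arithmetic can be checked by hand.

Let $x_j=j/4$, and take the trial values $\tilde U_j$ in the table. Extend them oddly, with $\tilde U_j=\pi/2$ for $j\ge11$. Tildes denote quantities computed from these values.

| $j$ | $\tilde U$ | $\tilde g$ | $\tilde a$ | $\Delta\tilde g$ | $\Delta\tilde a$ | $\tilde f$ |
|---|---|---|---|---|---|---|
| 1 | 0.3675 | 0.35928 | 0.9332 | −0.579 | −1.164 | 0.242 |
| 2 | 0.7113 | 0.65282 | 0.7575 | −0.961 | −0.683 | 0.429 |
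| 3 | 1.0083 | 0.84593 | 0.5333 | −1.051 | −0.106 | 0.095 |
| 4 | 1.2405 | 0.94595 | 0.3243 | −0.892 | 0.359 | −0.303 |
| 5 | 1.4010 | 0.98562 | 0.1690 | −0.612 | 0.597 | −0.360 |
| 6 | 1.4964 | 0.99723 | 0.0743 | −0.342 | 0.609 | −0.208 |
| 7 | 1.5439 | 0.99964 | 0.0269 | −0.153 | 0.480 | −0.074 |
| 8 | 1.5630 | 0.99997 | 0.0078 | −0.054 | 0.309 | −0.017 |
| 9 | 1.5691 | 1.00000 | 0.0017 | −0.014 | 0.166 | −0.002 |
| 10 | 1.5705 | 1.00000 | 0.0003 | −0.003 | 0.074 | 0.000 |

Replace $U(x_j)=s^{-1}\int_{|1-x_j|}^{1+x_j}g$ by Simpson's rule with step $1/4$. The trial values satisfy the resulting equations to within $5\times10^{-5}$. For example, $(\pi/48)(\tilde g_3+4\tilde g_4+\tilde g_5)=0.36752$.

To see how well the true $U$ satisfies them, note that $0<P\le\pi/2$ gives $|U''|\le\pi^2/8$. We also have $0<U'\le\pi/2$, $|U^{(m+1)}|\le(\pi/2)\sup|E^{(m)}|$, and

$$
\begin{aligned}
E''/E&=-U'^2+iU'',\\
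E'''/E&=-3U'U''+i(U'''-U'^3),\\
E''''/E&=U'^4-3U''^2-4U'U'''+i(U''''-6U'^2U'').
\end{aligned}
$$

These give in turn $|E''|\le2.76$, $|U'''|\le4.34$, $|E'''|\le10.1$, $|U''''|\le15.9$, and $|g''''|\le48$. With $\mu_j=\mu(x_j)$, the Simpson error in $U(x_j)$ is at most

$$
\frac{2\mu_j\cdot48}{180\cdot4^4\,s}<0.00164\,\mu_j .
$$

Let $\epsilon=\sup_{j\ge1}|U(x_j)-\tilde U_j|/\mu_j$. Suppose that, for every $j$, the secant slope of the sine between $U(x_j)$ and $\tilde U_j$ is at most $m/\mu_j$. The Simpson weights are positive and sum to $2\mu_j$, so

$$
\epsilon\le\tfrac\pi2\,m\,\epsilon+0.00184 .
$$

The bound $U\ge0.9\mu$ and concavity of the sine allow $m=0.5$, which gives $\epsilon\le0.0086$. This in turn allows $m=0.41$, which gives $\epsilon\le0.0052$. In both steps the worst case is $j=3$. On the grid, we therefore have $|a-\tilde a|\le0.0052$ and $|g-\tilde g|\le0.0022$.

The last column of the table sums to $-0.198$. The sums of $|\Delta\tilde g\,\Delta\tilde a|$, $|\tilde g\,\Delta\tilde a|$, and $|\tilde g\,\Delta\tilde g|$ over the table are $2.43$, $3.52$, and $3.74$. Replacing the three factors of $f$ one at a time changes the sum by at most

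$$
0.0022(2.43+0.15)+0.0088(3.52+0.21)+0.021(3.74)<0.12 .
$$

The terms with $j\ge11$ add less than $0.001$. Indeed, monotonicity gives $|\Delta g|\le2[1-g(7/4)]$ there, and $\sum_{j\ge11}|\Delta a|\le8a(7/4)$.

Finally, $f$ is even and $f(0)=0$. Equation (S2), Leibniz's rule, and $\int|\Delta a|\le4$ give

$$
\int|f^{(12)}|\le32\cdot91\cdot12!\,(\pi/2)^{12}.
$$

By Poisson summation, with $\zeta(12)<1.001$,

$$
\Big|\int f-\frac12\sum_{j\ge1}f(x_j)\Big|\le\frac{2\zeta(12)}{(8\pi)^{12}}\int|f^{(12)}|<0.01 .
$$

Thus $\int f$ lies within $0.071$ of $-0.099$. This proves $0.01<\kappa<0.07$, and the central value is $\kappa\approx0.04$.

### E. Nearly in-phase states

Here we prove Theorem 2(i), in a form that also controls the far end of the wake. In this section, $\gamma>0$ and $\|\cdot\|$ is the $\ell^2$ norm.

**Lemma 2.** *There is $\eta_1>0$ such that the following holds for small $b$. Let $\phi_n$ be a fixed sequence with $|\phi_n|\le b$ and $\chi=\|\phi_n-\phi_{n-1}\|\le b$. If $\|v-\phi\|+b\|\rho\|\le\eta_1b$ initially, then $\|v-\phi\|+b\|\rho\|\le b$ as long as $\chi\tau\le\eta_1$. If $\phi=0$, then $v_n,\rho_n\to0$ uniformly.*

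*Proof.* Put $u=v-\phi$, $h_n=u_n-u_{n-1}$, and $\Lambda=2\gamma-\Delta\ge2\gamma$. Suppose that $\|u\|+b\|\rho\|\le\nu b$, where $\nu\le1$ will be chosen small. Then, in norm,

$$
\begin{aligned}
G&=\Lambda\rho+O(b\|\rho\|),\\
b\dot\rho&=-2\rho-h+O(b\|h\|+b\|\rho\|+\chi),\\
\dot h&=O\big(b(\|h\|+\|\rho\|+\chi)\big).
\end{aligned}
$$

Also,

$$
\frac{d}{d\tau}\|u\|^2=2\sum_nu_n(\cos v_{n+1}-\cos v_{n-1})+2b\langle G,h\rangle .
$$

Write $\cos v_n=\cos\phi_n+F_n$. The first part contributes $O(b\chi\|u\|)$ to the sum, and the second contributes $-\sum_nh_{n+1}(F_n+F_{n+1})$. Let

$$
\Psi_n=\int_0^{u_n}[\cos(\phi_n+y)-\cos\phi_n]\,dy .
$$

By the trapezoidal rule,

$$
h_{n+1}(F_n+F_{n+1})=2(\Psi_{n+1}-\Psi_n)+O\big(|h_{n+1}|^3+\chi(u_n^2+u_{n+1}^2)\big).
$$

The $\Psi_n$ telescope, so the whole sum is $O(\nu b\|h\|^2+b^2\chi)$.

Now define

$$
\mathcal E=\|u\|^2+b^2\langle\rho,\Lambda\rho\rangle+\gamma b^2\langle\rho,h\rangle ,
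$$

which is comparable to $\|u\|^2+b^2\|\rho\|^2$. In $\dot{\mathcal E}$, the terms $\pm2b\langle\Lambda\rho,h\rangle$ cancel, leaving

$$
\begin{aligned}
\dot{\mathcal E}\le{}&-\gamma b\big(8\|\rho\|^2+2\langle\rho,h\rangle+\|h\|^2\big)+C(\nu+b)b\big(\|\rho\|^2+\|h\|^2\big)\\
&+Cb\chi(\|\rho\|+\|h\|+b).
\end{aligned}
$$

For small $\nu$ and $b$, Young's inequality gives

$$
\dot{\mathcal E}\le-\tfrac14\gamma b\big(\|\rho\|^2+\|h\|^2\big)+Cb^2\chi .
$$

If $\eta_1$ is small enough, the assumed bound therefore persists while $\chi\tau\le\eta_1$.

If $\phi=0$, then $\|\rho\|^2+\|h\|^2$ is integrable in time and has a bounded derivative, so it tends to zero. Since $\sup_nu_n^2\le2\|u\|\,\|h\|$, the last claim follows. ∎

### F. Motion of the pulse

Here we prove Theorem 2(ii) and (iii). Now $\|\cdot\|$ is the supremum norm.

Let $(V_1,R_1)$ and $(V_2,R_2)$ be the leading and trailing fronts. Let $(v^B,\rho^B)$ be a background solution of Eqs. (2) and (3) with $|v^B|\le2b$ and $|\rho^B|\le1$. We compare the true solution with

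$$
\bar v=V_1^{[p]}+V_2^{[q]}-v_*+v^B-k_w,\qquad
\bar\rho=R_1^{[p]}+R_2^{[q]}+\rho^B ,
$$

where $p(0)=W$ and $q(0)=0$. Write $D=p-q$, $z=v-\bar v$, and $y=\rho-\bar\rho$.

The right sides of Eqs. (2) and (3) at $(\bar v,\bar\rho)$ differ from the sums of their values on the two fronts and the background. Let $\varrho(\tau)$ be the supremum of this defect over all sites and all times up to $\tau$.

Split $z=\zeta+z^{(1)}+z^{(2)}$, where $z^{(1)}$ and $z^{(2)}$ start from zero. We define them, together with $p$ and $q$, by

$$
\begin{aligned}
\dot z^{(1)}&=\frac{\dot p}{s}\mathcal A_pz^{(1)}+\mathcal A_p\zeta-(\dot p-s_1)w^{[p]},\\
\dot z^{(2)}&=\frac{\dot q}{s}\mathcal A_qz^{(2)}+\mathcal A_q(\zeta+z^{(1)})+(\dot q-s_2)w^{[q]},\\
\dot p&=s_1+\pi^{-1}\langle S^{[p]},\mathcal A_p\zeta\rangle,\\
\dot q&=s_2-\pi^{-1}\langle S^{[q]},\mathcal A_q(\zeta+z^{(1)})\rangle .
\end{aligned}
$$

For a given solution $v(\tau)$, this is a closed system with a locally Lipschitz right side. Let $Z(\tau)=\sup_{\tau'\le\tau}\|\zeta\|$. We work on a time interval where $Z$ is small and $D$ is large.

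The forcing of $z^{(1)}$ is orthogonal to $S^{[p]}$ and has weighted norm $O(Z)$. Use $p/s$ as the time variable. Lemma 1 and Duhamel's formula give $\|z^{(1)}\|_{[p]}\le CZ$, and hence $|\dot z^{(1)}_n|\le CZe^{-|n-p|}$. Since $\dot p\ge1$, integration gives $\|z^{(1)}\|\le CZ$. The same argument now applies to $z^{(2)}$, so

$$
\|z\|+\|z^{(2)}\|_{[q]}+|\dot p-s_1|+|\dot q-s_2|\le CZ .\tag{S10}
$$

Equation (3) gives $b\dot y=-2y+O(Z+b\|y\|+\varrho)$, and therefore

$$
\|y\|\le\|y(0)\|e^{-\tau/b}+C(Z+\varrho).
$$

Since $\sin\bar v=a^{[p]}+a^{[q]}+O(b+e^{-D})$, Eq. (2) gives

$$
\begin{aligned}
\dot\zeta={}&\mathcal A_pz^{(2)}+\Big(1-\frac{\dot p}s\Big)\mathcal A_pz^{(1)}+\Big(1-\frac{\dot q}s\Big)\mathcal A_qz^{(2)}\\
&+(\dot p-s_1)(V_1'+w)^{[p]}+(\dot q-s_2)(V_2'-w)^{[q]}\\
&+O\big((b+e^{-D}+Z)Z+b\|y\|+\varrho\big).
\end{aligned}
$$

By Eq. (S10), the first term is $O(e^{-D}Z)$ and the next two are $O((b+Z)Z)$. The second line is $O(bZ)$ by Eq. (S8). With $\delta_0=\|z(0)\|+b\|y(0)\|$, we conclude that

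$$
Z(\tau)\le\delta_0+C_0\int_0^\tau\big[(b+e^{-D}+Z)Z+\varrho\big]\,d\tau' .\tag{S11}
$$

Here $C_0$ depends only on $\gamma$.

It remains to choose the background and bound the defect. Plane waves are equilibria of Eqs. (2) and (3). At each site, at least one front is at least $D/2$ away and is close to its limiting plane wave. By Eq. (S8), the overlap of the two fronts therefore contributes at most $C_\alpha e^{-\alpha D}$ to the defect. Here $\alpha$ can be any fixed number, provided $b$ is small.

*Proof of (ii).* Take the constant background $(k_w,0)$. Then $\bar v=\Pi(p,q)+O(b)$ and $\delta_0\le C_*(\delta+b)$ for some constant $C_*$.

Assume that $Z\le2C_*(\delta+b)$ and $D\ge W-1$. With $\alpha=2$, the integrand in Eq. (S11) is $O((\delta+b)^2)$. For $\tau\le\eta/(\delta+b)$, the integral is then $O(\eta(\delta+b))$, and $D$ changes by $O(\eta)$. For small $\eta$, both assumptions persist, and Eq. (S10) gives the result. ∎

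*Proof of (iii).* Since $\kappa>0.01$, we have $s_2-s_1\ge b/200$, so $bT\le200W$.

Let $\phi_n=k_w$ for $n\ge-W$. To the left, let $\phi_n$ decrease linearly to zero over $N$ sites and vanish beyond. Choose $N$ to be a large constant times $W^2$, so that $\chi T\le200W/\sqrt N\le\eta_1$. Take as background the solution that starts from $(\phi,0)$. By Lemma 2, it satisfies $|v^B|\le2b$ and $|\rho^B|\le1$ up to time $T$.

On this solution, $\dot v^B_n$ is bounded by $Cb$ times the deviations from $(k_w,0)$ at nearby sites. Equation (3) bounds $\rho^B$ by the deviations of $v^B$ at earlier times. Gronwall's inequality with the weight $\min(e^{\alpha(n+W)},M)$, followed by $M\to\infty$, gives

$$
|v^B_n-k_w|+|\rho_n^B|\le C_\alpha e^{C_\alpha b\tau-\alpha(n+W)} .\tag{S12}
$$

Let $D_0(\tau)=W-(s_2-s_1)\tau$, which is at least $\ell$ for $\tau\le T$. Assume that $Z\le b$ and $|D-D_0|\le1$. Then $q\ge\tau$. Split the chain halfway between $-W$ and $q$, and use Eq. (S8) on the left and Eq. (S12) on the right. This shows that the background contributes at most $C_\alpha e^{-\alpha W}$ to the defect, for any fixed $\alpha$. Thus $\varrho\le C_\alpha e^{-\alpha D_0}$.

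Under our assumptions, $b+e^{-D}+Z\le5b$. Also, $b(\tau-\tau')\le200[D_0(\tau')-D_0(\tau)]$. With $C_1=1000C_0$, Gronwall's inequality applied to Eq. (S11) gives

$$
Z(\tau)\le\delta_0\,e^{C_1[W-D_0(\tau)]}+C_\alpha\int_0^\tau e^{C_1[D_0(\tau')-D_0(\tau)]-\alpha D_0(\tau')}\,d\tau' .
$$

Now fix $\alpha=C_1+4$, and take as the open set all initial states with $\delta_0<e^{-\alpha W}$. Then

$$
Z(\tau)\le Cb^{-1}e^{-\alpha D_0(\tau)}\le Cb^3,\qquad\int_0^\tau Z\,d\tau'\le Cb^2 .
$$

By Eq. (S10), $p=W+s_1\tau+O(b^2)$ and $q=s_2\tau+O(b^2)$. Both assumptions therefore persist up to time $T$. Since $\bar v=\Pi(p,q)+O(b)$, this proves the estimate in (iii).

The statement about the wake follows from Eqs. (S8) and (S12) with $\alpha=2$. Finally, Eq. (S8) shows that setting $(\bar v,\bar\rho)$ to zero outside $-W-N\le n\le CW$ at $\tau=0$ leaves the state in the open set, if $C$ and $N/W^2$ are large enough. This gives the localized initial states. ∎
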